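# A short proof of local well-posedness for mKdV in the modulation spaces $M^{1/4}_{2,q}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Guo proved that the modified KdV equation is locally well posed in $M^{1/4}_{2,q}(\mathbb R)$ for $2\le q\le\infty$, and that its solution map is not $C^3$ in $M^s_{2,q}$ for $s<1/4$. We give a short, self-contained proof in their solution space. The nonlinear estimate is proved for $q=\infty$ by Cauchy–Schwarz on three frequency regions. Every other $q$ then follows from Schur's test.

## 1. Introduction

We consider real solutions of
$$u_t+u_{xxx}\pm(u^3)_x=0,\qquad u(0)=u_0,\qquad x\in\mathbb R. \tag{1}$$
Write $\langle x\rangle=1+|x|$ and $S(t)=e^{-t\partial_x^3}$. Let $\Box_n$ be the Fourier projection onto $I_n=[n-\frac12,n+\frac12)$, $n\in\mathbb Z$, and set
$$\|\phi\|_{M^s_{2,q}}=\big\|\langle n\rangle^s\|\Box_n\phi\|_{L^2}\big\|_{\ell^q}.$$

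An *atom* is a finite sum $a(t)=\sum_k 1_{J_k}(t)\phi_k$, with disjoint intervals $J_k=[t_k,t_k')$ and $\sum_k\|\phi_k\|_{L^2}^2\le1$. The Banach space $U^2$ consists of the sums $g=\sum c_ja_j$ of atoms with $\sum|c_j|<\infty$. Its norm is the infimum of $\sum|c_j|$. This norm dominates $\sup_t\|g(t)\|_{L^2}$, and it does not increase when $g$ is cut off to an interval $[t,t')$.

Let $X^q_T$ be the Banach space of functions $u$ on $[0,T]$ such that each $\Box_nu$ lies in $C([0,T];L^2)$ and
$$\|u\|_{X^q_T}=\Big\|\langle n\rangle^{1/4}\big\|1_{[0,T)}S(-t)\Box_nu\big\|_{U^2}\Big\|_{\ell^q}<\infty .$$
This is the space $X^{1/4}_{q,A}([0,T])$ of [3], with continuity of each block included. That continuity is automatic for solutions. We will see that $X_T^q\subset L^4_{t,x}$, so (1) makes sense in distributions.

**Theorem.** *Let $1\le q\le\infty$ and $M=M^{1/4}_{2,q}$.*

1. *For every $R>0$ there is $T\in(0,1]$, with $T=1$ for small $R$, such that (1) has a solution $u\in X^q_T$ whenever $\|u_0\|_M\le R$. The solution is unique in $X^q_T$. The map $u_0\mapsto u$ is Lipschitz from this ball to $X^q_T$.*

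2. *If $q<\infty$, then $u\in C([0,T];M)$. If $q=\infty$, then $u$ is bounded and weak-∗ continuous in $M$. In that case it is norm continuous if and only if $u_0$ belongs to*
$$M_0=\{\phi\in M:\ \langle n\rangle^{1/4}\|\Box_n\phi\|_{L^2}\to0\text{ as }|n|\to\infty\}.$$

3. *Let $s<1/4$ and $0<t\le1$. The map $u_0\mapsto u(t)$ has no extension to a neighbourhood of $0$ in $M^s_{2,q}$, with values in $M^s_{2,q}$, that is $C^3$ at the origin.*

For $q\ge2$ this is the main theorem of Chen and Guo [3], with one necessary clarification. They write $C([0,T];M)$ also for $q=\infty$. By part 2, norm continuity then fails for some data, such as $\widehat{u_0}=\langle\xi\rangle^{-1/4}$. One must either use the weak-∗ topology or take data in $M_0$, the closure of the Schwartz class. We prove both versions.

### Previous results

The case $q=2$, where $M=H^{1/4}$, is due to Kenig, Ponce and Vega [10]. Tao [13] gave another proof.

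- Chen and Guo [3] use Strichartz and bilinear estimates, a refined $L^4$ estimate modelled on S. Guo's [6], and $U^p$–$V^p$ interpolation and duality. They treat more than a dozen frequency configurations, subdivided according to the largest modulation.
- Oh and Wang [12] independently treated $q<\infty$, and also proved global well-posedness. Their case analysis uses Grünrock's bilinear estimate [5] and Tao's trilinear estimate.
- Z. Guo and Huang [7] gave a simpler proof, based on a refined bilinear Strichartz estimate. I rely here on the account in Chen, Guo and Huang [4], who extend the method to Fourier amalgam spaces, including $q=\infty$. The argument in [4] uses an almost orthogonality lemma, transference, and a dyadic case analysis in all four frequencies and the modulations.
- Haque, Killip, Vişan and Zhang [9] used complete integrability to prove global well-posedness for $q<\infty$ and $0\le s<\frac32-\frac1q$, with a continuous solution map.

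### What is new

The contribution is the proof. It uses no Strichartz estimate, Littlewood–Paley decomposition, transference principle or $V^p$ space, and it quotes no dispersive estimate. Three observations make this possible.

- One weighted Cauchy–Schwarz inequality gives bilinear estimates in which an entire $M^{1/4}_{2,\infty}$ factor is already summed (Lemma 1). They hold with modulation exponent $b<1/2$, so the solution and the dual function can be treated alike.
- The quadrilinear form then needs only three regions, determined by the smallest factor of the resonance function (Proposition 2).
- Because that form is symmetric, the estimate for $q=\infty$ supplies both the row and the column bound in Schur's test. This gives all $q$ (Proposition 3).

Several ingredients are borrowed. The weighted norms are Bourgain's [1], and the Cauchy–Schwarz method is that of [11]. Pairing two bilinear $L^2$ estimates follows Tao [13], whose estimate is the model for Lemma 1(b). The weight $w_\theta$ below is a fractional version of Grünrock's [5]. Lemma 4 is a form of the standard embeddings between $U^2$ and Besov spaces [8]. Section 5 uses Bourgain's third-derivative test [2] with the example from [3].

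## 2. Bilinear estimates

Fix
$$\varepsilon=\tfrac1{400},\qquad b=\tfrac12-\varepsilon,\qquad \gamma=1-5\varepsilon .$$
In Sections 2 and 3, all functions are nonnegative functions of $p=(\tau,\xi)\in\mathbb R^2$. Put $\sigma=\tau-\xi^3$. We call $\{\xi\in I_n\}$ the *$n$-th strip*, and write $f^{(n)}$ for the restriction of $f$ to it. Define
$$\|f\|_s=\|\langle\xi\rangle^s\langle\sigma\rangle^bf\|_{L^2},\qquad \|f\|_{Z_q}=\big\|\langle n\rangle^{1/4}\|f^{(n)}\|_0\big\|_{\ell^q},\qquad Z=Z_\infty .$$
For any $\omega\ge0$, summing over strips gives
$$\int\omega(\xi)\langle\sigma\rangle^{2b}f^2\,dp\le\|f\|_Z^2\sum_k\langle k\rangle^{-1/2}\sup_{I_k}\omega. \tag{2}$$
In particular, for $A\ge1$,
$$\|f\|_{-1/2}\lesssim\|f\|_Z,\qquad \|1_{|\xi|>A}f\|_{-1/2}\lesssim A^{-1/4}\|f\|_Z. \tag{3}$$

For a second point $p'=(\tau',\eta)$, put $\sigma'=\tau'-\eta^3$ and
$$\mu(p,p')=\max(\langle\sigma\rangle,\langle\sigma'\rangle),\qquad E=\{(p,p'):|\xi+\eta|\ge1,\ |\xi-\eta|\ge1\}.$$
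For a multiplier $m(p,p')\ge0$, let
$$B_m(f,g)(P)=\int m(p,P-p)f(p)g(P-p)\,dp.$$

**Lemma 1.** *The following estimates hold.*

(a) $\|B_{1_E}(f,g)\|_{L^2}\lesssim\|f\|_{-3/4+9\varepsilon}\|g\|_Z$.

(b) $\|f*g\|_{L^2}\lesssim\|f\|_{-1/2}\|g\|_Z$.

(c) $\|B_{\mu^{\gamma/2}}(f,g)\|_{L^2}\lesssim\|f\|_0\|g\|_0$, *provided $f$ is supported in a single strip.*

*Proof.* Call a weight $w(p,p')\ge0$ *admissible* if
$$\sup_P\int_{p+p'=P} w\,\langle\sigma\rangle^{-2b}\langle\sigma'\rangle^{-2b}\,dp\lesssim1 .$$
For such a weight, Cauchy–Schwarz in $p$ gives
$$\|B_m(f,g)\|_{L^2}^2\lesssim\iint\frac{m^2}{w}\,\langle\sigma\rangle^{2b}f(p)^2\,\langle\sigma'\rangle^{2b}g(p')^2\,dp\,dp', \tag{4}$$
where the integral is over the set on which $m(p,p')f(p)g(p')\ne0$. We claim that the following weights are admissible:
$$\mu^\gamma1_{I_n}(\xi),\qquad 1_{|\xi-\eta|<1},\qquad w_\theta=|\xi+\eta|^\theta|\xi-\eta|^{2\theta-1}\quad(0<\theta<\gamma).$$

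Since $\gamma\le2b$ and $4b-\gamma=1+\varepsilon$,
$$\langle\sigma\rangle^{-2b}\langle\sigma'\rangle^{-2b}\le\mu^{-\gamma}\big(\langle\sigma\rangle^{-1-\varepsilon}+\langle\sigma'\rangle^{-1-\varepsilon}\big).$$
For fixed $P$ and $\xi$, the last factor has bounded integral in $\tau$. This settles the first two weights, because each confines $\xi$ to an interval of length one.

For $w_\theta$, note that $\zeta=\xi+\eta$ is fixed by $P$. We have $\sigma+\sigma'=c-z$, where $z=\frac34\zeta(\xi-\eta)^2$ and $c$ depends only on $P$. Hence $\mu\gtrsim\langle z-c\rangle$. If $\zeta=0$, the weight vanishes. Otherwise $\xi\mapsto z$ is at most two-to-one, and $w_\theta\,d\xi$ is a constant multiple of $|z|^{\theta-1}|dz|$. Therefore
$$\int w_\theta\langle z-c\rangle^{-\gamma}d\xi\lesssim\int|z|^{\theta-1}\langle z-c\rangle^{-\gamma}dz\lesssim1+\int\big(\langle z\rangle^{\theta-1-\gamma}+\langle z-c\rangle^{\theta-1-\gamma}\big)dz\lesssim1 .$$
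This proves the claim.

(a) Use (4) with $w=w_\theta$ and $\theta=1-6\varepsilon$, and apply (2) to $g$. Since $\frac32-3\theta=2(-\frac34+9\varepsilon)$, it suffices to show that
$$\sum_k\langle k\rangle^{-1/2}\langle\xi+k\rangle^{-\theta}\langle\xi-k\rangle^{1-2\theta}\lesssim\langle\xi\rangle^{3/2-3\theta}.$$
The exponents $\frac12$, $\theta$, $2\theta-1$ are each less than $1$, and their sum exceeds $1$. So the sum is bounded for $|\xi|\le1$. For $|\xi|>1$, compare it with an integral and rescale. This gives the bound
$$C|\xi|^{3/2-3\theta}\int|y|^{-1/2}|1+y|^{-\theta}|1-y|^{1-2\theta}dy,$$
and the integral converges.

(b) The reflection $p\mapsto-p$ preserves our norms. Reflecting just one of $f,g$ also preserves
$$\|f*g\|_{L^2}^2=\int_{p_1+p_2=p_3+p_4}f(p_1)g(p_2)f(p_3)g(p_4),$$
as one sees by exchanging the two variables of the reflected function. After splitting $f$ and $g$ by the sign of the frequency, we may therefore assume $\xi,\eta\ge0$.

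Part (a) handles $E$. Its complement is now $\{|\xi-\eta|<1\}$. There we use
$$w=w_{1/2}+1_{|\xi-\eta|<1}\gtrsim\langle\xi\rangle^{1/2}.$$
Only $O(1)$ strips of $g$ occur for each $\xi$. By (2), the $p'$-integral in (4) thus contributes $O(\langle\xi\rangle^{-1}\|g\|_Z^2)$, as required.

(c) Use (4) with $w=\mu^\gamma1_{I_n}(\xi)$. ∎

## 3. The trilinear estimate

Consider the symmetric form
$$\Lambda(f_0,f_1,f_2,f_3)=\int_{p_0+p_1+p_2+p_3=0}\ \prod_{j=0}^3f_j(p_j)\,dp_1dp_2dp_3 .$$
Let $\{i,j,k\}=\{1,2,3\}$. By Cauchy–Schwarz in $P=p_0+p_i$, a region on which $m(p_0,p_i)\,m'(p_j,p_k)\ge1$ contributes at most
$$\|B_m(f_0,f_i)\|_{L^2}\,\|B_{m'}(f_j,f_k)\|_{L^2}. \tag{5}$$

**Proposition 2.** *If $f_0$ is supported in the $n$-th strip, then*
$$\Lambda(f_0,f_1,f_2,f_3)\lesssim\langle n\rangle^{-5/4}\|f_0\|_0\|f_1\|_Z\|f_2\|_Z\|f_3\|_Z .$$

*Proof.* Normalize the four norms to be $1$, and put $N=\langle n\rangle$ and $A=N^{9/10}$. By (5), Lemma 1(b) and (3), we have $\Lambda\lesssim1$. So we may assume that $N$ is large.

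Set $\zeta_j=\xi_0+\xi_j$ for $j=1,2,3$. On the domain of integration,
$$\zeta_1+\zeta_2+\zeta_3=2\xi_0,\qquad \sigma_0+\sigma_1+\sigma_2+\sigma_3=-3\zeta_1\zeta_2\zeta_3. \tag{6}$$
By symmetry we may restrict to $|\zeta_1|\le|\zeta_2|\le|\zeta_3|$. The first identity and $\xi_j=\zeta_j-\xi_0$ then give
$$|\zeta_3|\gtrsim N+\max_j|\xi_j|. \tag{7}$$
For $1\le\rho\le A$, put $f_{1,\rho}=1_{|\xi+n|\le\rho+1}f_1$. Where $|\zeta_1|\le\rho$, we may replace $f_1$ by $f_{1,\rho}$. By (2),
$$\|f_{1,\rho}\|_s\lesssim\rho^{1/2}N^{s-1/4}.$$

**Region I: $|\zeta_1|\le1$.** By (5) and Lemma 1(b), the contribution is at most
$$\|f_0*f_2\|_{L^2}\|f_{1,1}*f_3\|_{L^2}\lesssim N^{-1/2}N^{-3/4}=N^{-5/4}.$$

**Region II: $1<|\zeta_1|\le A$.** Here
$$|\xi_0+\xi_2|=|\xi_1+\xi_3|=|\zeta_2|>1,\qquad \xi_0-\xi_2=\zeta_3+\zeta_1,\qquad \xi_3-\xi_1=\zeta_3-\zeta_1 .$$
By (7), $|\zeta_3|\ge A+1$ for large $N$. Thus both $(p_0,p_2)$ and $(p_1,p_3)$ lie in $E$. By (5) and Lemma 1(a), the contribution is at most
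$$\|B_{1_E}(f_0,f_2)\|_{L^2}\|B_{1_E}(f_{1,A},f_3)\|_{L^2}\lesssim N^{-3/4+9\varepsilon}\cdot A^{1/2}N^{-1+9\varepsilon}=N^{-13/10+18\varepsilon}\le N^{-5/4}.$$

**Region III: $|\zeta_1|>A$.** At each point, choose $i\in\{1,2,3\}$ such that $\mu(p_0,p_i)$ is the largest of $\langle\sigma_0\rangle,\dots,\langle\sigma_3\rangle$. By (6) and (7),
$$\mu(p_0,p_i)\gtrsim A^2(N+|\xi_i|).$$
The other two indices satisfy $|\xi_j+\xi_k|=|\zeta_i|>A$, so we can label them so that $|\xi_j|>A/2$. By (5), each choice of $(i,j,k)$ contributes at most a constant times
$$A^{-\gamma}\,\big\|B_{\mu^{\gamma/2}}\big(f_0,(N+|\xi|)^{-\gamma/2}f_i\big)\big\|_{L^2}\,\big\|(1_{|\xi|>A/2}f_j)*f_k\big\|_{L^2}.$$
Since $\sum_l\langle l\rangle^{-1/2}(N+|l|)^{-\gamma}\lesssim N^{1/2-\gamma}$, Lemma 1(c) and (2) bound the first norm by $CN^{1/4-\gamma/2}$. Lemma 1(b) and (3) bound the second by $CA^{-1/4}$. Finally,
$$A^{-\gamma-1/4}N^{1/4-\gamma/2}=N^{-11/8+7\varepsilon}\le N^{-5/4}.\qquad∎$$

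**Proposition 3.** *Let $1\le q\le\infty$, and put*
$$y_n=\langle n\rangle^{5/4}\big\|\langle\sigma\rangle^{-b}(f_1*f_2*f_3)^{(n)}\big\|_{L^2}.$$
*Then $\|y\|_{\ell^q}\lesssim\|f_1\|_{Z_q}\|f_2\|_{Z_q}\|f_3\|_{Z_q}$.*

*Proof.* Normalize $\|f_j\|_{Z_q}=1$, so that $\|f_j\|_Z\le1$. By $L^2$ duality and Proposition 2, each $y_n$ is finite, and
$$y_n=\langle n\rangle^{5/4}\Lambda(v_n,f_1,f_2,f_3)$$
for some $v_n\ge0$ supported in the $(-n)$-th strip with $\|v_n\|_0\le1$.

On the domain of integration, $|\xi_j|\ge|\xi_0|/3$ for some $j\ge1$. By symmetry it suffices to treat the part where this holds for $j=1$. Write $f_1^{(k)}=c_k\langle k\rangle^{-1/4}g_k$, where $g_k\ge0$ is supported in the $k$-th strip, $\|g_k\|_0\le1$, $c_k\ge0$ and $\|c\|_{\ell^q}=1$. This part of $y_n$ is at most $\sum_kK_{nk}c_k$, where
$$K_{nk}=1_{\langle n\rangle\le3\langle k\rangle}\,\langle n\rangle^{5/4}\langle k\rangle^{-1/4}\Lambda(v_n,g_k,f_2,f_3).$$

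The functions $g=\sum_k\langle k\rangle^{-1/4}g_k$ and $v=\sum_n\langle n\rangle^{-1/4}v_n$ have $Z$-norm at most $1$. Also, on the support of $K$,
$$\langle n\rangle^{5/4}\langle k\rangle^{-1/4}\lesssim\langle k\rangle^{5/4}\langle n\rangle^{-1/4}.$$
Proposition 2 and the symmetry of $\Lambda$ therefore give
$$\sum_kK_{nk}\le\langle n\rangle^{5/4}\Lambda(v_n,g,f_2,f_3)\lesssim1,\qquad \sum_nK_{nk}\lesssim\langle k\rangle^{5/4}\Lambda(g_k,v,f_2,f_3)\lesssim1 .$$
By Schur's test, $K$ is bounded on $\ell^q$. ∎

## 4. Well-posedness

Write $H^{\pm b}=H^{\pm b}(\mathbb R_t;L^2_x)$, and let $0<T\le1$.

**Lemma 4.** *For $g\in U^2$ and $F\in L^1_tL^2_x\cap H^{-b}$,*
$$\|1_{[0,T)}g\|_{H^b}\lesssim T^\varepsilon\|g\|_{U^2},\qquad \Big\|1_{[0,T)}(t)\int_0^tF\Big\|_{U^2}\lesssim T^\varepsilon\|F\|_{H^{-b}}.$$

*Proof.* Let $a=\sum1_{J_k}\phi_k$ be an atom whose steps have length at most $\lambda\le1$. Then
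$$\|a(t+r)-a(t)\|_{L^2}^2\le2\sum_k|1_{J_k}(t+r)-1_{J_k}(t)|\,\|\phi_k\|_{L^2}^2 .$$
The integral of the right side in $t$ is at most $4\min(|r|,\lambda)$. The difference formula for the $H^b$ norm gives
$$\|a\|_{H^b}^2\lesssim\lambda+\int\min(|r|,\lambda)\,|r|^{-1-2b}dr\lesssim\lambda^{2\varepsilon}. \tag{8}$$
Taking $\lambda=T$ and summing over atoms proves the first estimate.

For the second, put $G(t)=1_{[0,T)}(t)\int_0^tF$. Divide $[0,T)$ into $2^j$ equal intervals $J$, and let $G_j$ be the step function obtained by freezing $G$ at their left endpoints. Then $G_0=0$, and $G_j\to G$ uniformly. On each $J$, the difference $G_j-G_{j-1}$ is either zero or the integral of $F$ over the preceding interval. Hence
$$\|G_j-G_{j-1}\|_{U^2}\le\Big(\sum_J\Big\|\int_JF\Big\|_{L^2}^2\Big)^{1/2}=\sup_a\Big|\int(F,a)_{L^2}\,dt\Big|\lesssim(2^{-j}T)^\varepsilon\|F\|_{H^{-b}} .$$
Here the supremum is over atoms with steps $J$, and the last inequality uses (8). Now sum over $j$. ∎

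**The Duhamel term.** Let $u_1,u_2,u_3\in X^q_T$, extended by zero in time. Let $f_j$ be the modulus of the space-time Fourier transform of $u_j$. By Plancherel, $\|f_j^{(n)}\|_0\sim\|S(-t)\Box_nu_j\|_{H^b}$. Lemma 4 thus gives
$$\|f_j\|_{Z_q}\lesssim\|u_j\|_{X^q_T}.$$

By Plancherel, Lemma 1(b) with $f=g$, and (3), the sums $\sum_{|n|\le K}\Box_nu_j$ form a Cauchy sequence in $L^4_{t,x}$. So $u_j\in L^4_{t,x}$ and $u_1u_2u_3\in L^{4/3}_{t,x}$. Passing to the limit from these sums, the Fourier transform of $u_1u_2u_3$ is bounded in modulus by $Cf_1*f_2*f_3$.

Since $\Box_n\partial_x$ maps $L^{4/3}_x$ to $L^2_x$, the function $F_n=S(-t)\Box_n\partial_x(u_1u_2u_3)$ lies in $L^1_tL^2_x$. With $y_n$ as in Proposition 3, it satisfies $\langle n\rangle^{1/4}\|F_n\|_{H^{-b}}\lesssim y_n$. Define, block by block,
$$\mathcal D(u_1,u_2,u_3)(t)=\int_0^tS(t-t')\partial_x(u_1u_2u_3)(t')\,dt' .$$
Its blocks are continuous in time. Lemma 4 and Proposition 3 give
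$$\|\mathcal D(u_1,u_2,u_3)\|_{X^q_T}\le C_0T^\varepsilon\prod_{j=1}^3\|u_j\|_{X^q_T}. \tag{9}$$

**Proof of part 1.** For $u\in X^q_T$, problem (1) is equivalent to
$$u=S(t)u_0\mp\mathcal D(u,u,u). \tag{10}$$
We have $\|S(t)u_0\|_{X^q_T}\le\|u_0\|_M\le R$. Choose $T\le1$ with $24C_0T^\varepsilon R^2\le1$. By (9), the right side of (10) maps the ball of radius $2R$ in $X^q_T$ into itself, with Lipschitz constant at most $\frac12$. It also preserves real-valued functions. Its fixed point is a solution, and two such solutions satisfy
$$\|u-v\|_{X^q_T}\le2\|u_0-v_0\|_M .$$

Now let $u,v\in X^q_T$ be any two solutions with the same data, and with norms at most $R'$. By (9),
$$\|u-v\|_{X^q_\delta}\le3C_0\delta^\varepsilon R'^2\|u-v\|_{X^q_\delta}.$$
So $u=v$ on an interval $[0,\delta]$ whose length depends only on $R'$. Restriction to a subinterval and translation in time do not increase the norms. Finitely many repetitions therefore give $u=v$ on $[0,T]$. ∎

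**Proof of part 2.** Every $u\in X^q_T$ has continuous blocks and satisfies
$$\Big\|\langle n\rangle^{1/4}\sup_t\|\Box_nu(t)\|_{L^2}\Big\|_{\ell^q}\le\|u\|_{X^q_T}.$$
This gives norm continuity when $q<\infty$. When $q=\infty$, it gives boundedness and weak-∗ continuity in $M=(M^{-1/4}_{2,1})^*$.

Let $q=\infty$, and let $Y$ be the closure of $X^2_T$ in $X^\infty_T$. Then $Y\subset C([0,T];M)$. By (9) for $q=2$ and $q=\infty$, the operator $\mathcal D$ maps $Y^3$ into $Y$. If $u_0\in M_0$, then $S(t)u_0\in Y$. So all the Picard iterates lie in $Y$, and so does $u$.

Conversely, suppose that $u$ is norm continuous. By (9), $\|u(t)-S(t)u_0\|_M=O(t^\varepsilon)$, so $S(t)u_0\to u_0$ in $M$ as $t\downarrow0$. The averages $t^{-1}\int_0^tS(t')u_0\,dt'$ then also converge to $u_0$. They lie in $M_0$, because the multiplier $(e^{it\xi^3}-1)/(it\xi^3)$ vanishes at infinity. Since $M_0$ is closed, $u_0\in M_0$. ∎

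## 5. Failure of $C^3$ dependence for $s<1/4$

**Proof of part 3.** Let $N$ be a large integer. Put $h=\frac13N^{-1/2}$ and $J=[N,N+h]$, and define $\phi$ by $\widehat\phi=1_J+1_{-J}$. Then $\phi$ is real and smooth, and $\|\phi\|_{M^s_{2,q}}\sim N^sh^{1/2}$.

Fix $N$ and let $\delta\to0$. By (9) and (10), the solution with data $\delta\phi$ satisfies
$$u(t)=\delta S(t)\phi\mp\delta^3\psi+O(\delta^5),\qquad \psi=\mathcal D(S\phi,S\phi,S\phi)(t).$$
This holds in $M$, and hence in $M^s_{2,q}$. If a $C^3$ extension existed, Taylor's formula would give
$$\|\psi\|_{M^s_{2,q}}\le C\|\phi\|_{M^s_{2,q}}^3, \tag{11}$$
with $C$ independent of $N$.

Write $\xi_3=\xi-\xi_1-\xi_2$ and $\Phi=-3(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_3+\xi_1)$. Then
$$|\widehat\psi(\xi)|=c\,|\xi|\,\Big|\int_0^t\!\iint e^{it'\Phi}\,\widehat\phi(\xi_1)\widehat\phi(\xi_2)\widehat\phi(\xi_3)\,d\xi_1d\xi_2dt'\Big| .$$
Let $\xi\in J$. On the support of the integrand, two of the $\xi_j$ lie in $J$ and one lies in $-J$. Thus $|\Phi|\le3(2N+2h)h^2\le1$, and so $\cos(t'\Phi)\ge\frac12$. Also $1_J*1_J*1_{-J}\ge h^2/2$ on $J$. Taking real parts gives $|\widehat\psi|\gtrsim tNh^2$ on $J$.

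Since $J\subset I_N$, it follows that
$$\frac{\|\psi\|_{M^s_{2,q}}}{\|\phi\|_{M^s_{2,q}}^3}\gtrsim\frac{tN^{1+s}h^{5/2}}{N^{3s}h^{3/2}}\sim tN^{1/2-2s}.$$
For $s<1/4$ this tends to infinity with $N$, which contradicts (11). ∎

## References

1. J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, II*, Geom. Funct. Anal. 3 (1993), 209–262.
2. J. Bourgain, *Periodic Korteweg de Vries equation with measures as initial data*, Selecta Math. 3 (1997), 115–159.
3. M. Chen and B. Guo, *Local well and ill posedness for the modified KdV equations in subcritical modulation spaces*, arXiv:1811.05182.
4. Z. Chen, Z. Guo and C. Huang, *Complex-valued solutions of the mKdV equations in generalized Fourier–Lebesgue spaces*, arXiv:2410.11266.
5. A. Grünrock, *An improved local well-posedness result for the modified KdV equation*, Int. Math. Res. Not. (2004), 3287–3308.
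6. S. Guo, *On the 1D cubic nonlinear Schrödinger equation in an almost critical space*, arXiv:1411.0503.
7. Z. Guo and C. Huang, *Well-posedness of the modified dispersion-generalized Benjamin–Ono equations in modulation spaces*, as cited in [4].
8. M. Hadac, S. Herr and H. Koch, *Well-posedness and scattering for the KP-II equation in a critical space*, arXiv:0708.2011.
9. S. Haque, R. Killip, M. Vişan and Y. Zhang, *Global well-posedness and equicontinuity for modified Korteweg–de Vries equations in modulation spaces*, Pure Appl. Anal. 7 (2025), 615–637.
10. C. Kenig, G. Ponce and L. Vega, *Well-posedness and scattering results for the generalized Korteweg–de Vries equation via the contraction principle*, Comm. Pure Appl. Math. 46 (1993), 527–620.
11. C. Kenig, G. Ponce and L. Vega, *A bilinear estimate with applications to the KdV equation*, J. Amer. Math. Soc. 9 (1996), 573–603.
12. T. Oh and Y. Wang, *On global well-posedness of the modified KdV equation in modulation spaces*, Discrete Contin. Dyn. Syst. 41 (2021), 2971–2992.
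13. T. Tao, *Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations*, Amer. J. Math. 123 (2001), 839–908.
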